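\documentclass[12pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\epsilon}
\newcommand{\tb}{\tilde\beta}
\newcommand{\arccot}{\operatorname{arccot}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}

\begin{document}

\title[Sharp lower bounds on the Robin gap]{Sharp lower bounds on the Robin spectral gap of convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The infimum of the spectral gap over convex domains of a given diameter is known for Neumann and for Dirichlet boundary conditions. We determine it for Robin conditions in the plane, for all sufficiently small and all sufficiently large positive values of the parameter $\alpha$. The gap of every convex planar domain exceeds that of the interval of the same diameter with Robin parameter $\pi\alpha/4$, and this bound is sharp. The inequality holds for every $\alpha>0$ when the ratio of width to diameter is below an absolute constant. Consequently the Robin gap of a convex planar domain of diameter $D$ is at least $c/D^2$, with $c>0$ independent of the domain and of $\alpha\ge0$.
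\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain and let $0\le\alpha\le\infty$. The Robin problem
\[
\begin{cases}
-\Delta u=\lambda u &\text{in }\Omega,\\
\partial_\nu u+\alpha u=0 &\text{on }\partial\Omega
\end{cases}
\]
has eigenvalues $\lambda_1(\Omega;\alpha)<\lambda_2(\Omega;\alpha)\le\cdots$. Here $\alpha=0$ is the Neumann condition and $\alpha=\infty$ stands for the Dirichlet condition. This paper is about lower bounds on the spectral gap
\[
\gamma(\Omega;\alpha)=(\lambda_2-\lambda_1)(\Omega;\alpha)
\]
when $\Omega$ is convex. We write $D$ for the diameter of $\Omega$, $w$ for its minimal width, and $I_D=(0,D)$.

At the two ends of the parameter range the sharp bounds are $\gamma(\Omega;0)\ge\pi^2/D^2$, by Payne and Weinberger \cite{PW}, and $\gamma(\Omega;\infty)\ge3\pi^2/D^2$, by Andrews and Clutterbuck \cite{AC}. Andrews, Clutterbuck, and Hauer \cite[\S\S 2, 10]{ACH} raised the problem of finding the sharp bound in between, and proposed the following answer.

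\begin{conj}[Robin gap]\label{conj:ACH}
If $\alpha\ge0$ and $\Omega$ is convex then $\gamma(\Omega;\alpha)\ge\gamma(I_D;\alpha)$.
\end{conj}

Kielty \cite{K} showed that for each $\alpha<0$ the diameter gives no positive lower bound at all. For $0<\alpha<\infty$ the endpoint methods break down because the ground state need not be log-concave \cite{ACH}, and we know of no positive lower bound in the literature that depends only on $D$ and $\alpha$.

Our main result solves the planar problem for small and for large parameters. The comparison interval carries the parameter $\pi\alpha/4$ in place of $\alpha$.

\begin{theorem}[Sharp Robin gap in the plane]\label{thm:main}
There is an absolute constant $\delta_0>0$ with the following property. Let $\Omega\subset\R^2$ be a bounded convex domain and let $0<\alpha<\infty$. If
\[
\alpha D\le\delta_0,\qquad\text{or}\qquad \alpha D\ge1/\delta_0,\qquad\text{or}\qquad w\le\delta_0D,
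\]
then
\begin{equation}\label{eq:main}
\gamma(\Omega;\alpha)>\gamma\Big(I_D;\frac{\pi\alpha}{4}\Big).
\end{equation}
For every $\alpha$, the right side is the limit of the gaps of thin stadiums of diameter $D$.
\end{theorem}

A stadium is the convex hull of two equal disks. Thus, when $\alpha D\notin(\delta_0,1/\delta_0)$, the infimum of the gap over \emph{all} convex planar domains of diameter $D$ equals $\gamma(I_D;\pi\alpha/4)$ and is not attained. This quantity increases strictly from $\pi^2/D^2$ to $3\pi^2/D^2$ with $\alpha$, so \eqref{eq:main} is the corrected form of Conjecture \ref{conj:ACH} in these ranges.

Up to similarity, the pairs $(\Omega,\alpha)$ that Theorem \ref{thm:main} leaves out lie in a compact set. This gives a bound with no restrictions.

\begin{theorem}[Uniform Robin gap]\label{thm:unif}
There is an absolute constant $c>0$ such that $\gamma(\Omega;\alpha)\ge c/D^2$ for every bounded convex domain $\Omega\subset\R^2$ and every $\alpha\in[0,\infty]$.
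\end{theorem}

We expect \eqref{eq:main} to hold on the remaining compact set too, but we do not prove this. The constants $\delta_0$ and $c$ come from compactness arguments and are not explicit.

Section 2 explains the factor $\pi/4$ and Section 3 reviews earlier work. Section 4 treats gaps in one dimension. Section 5 contains the main tool, an energy inequality at the ends of a convex domain that holds for all $\alpha$ and all widths. Section 6 describes collapsing domains with nearly minimal gap. The theorems are proved in Section 7, and Section 8 discusses open questions and higher dimensions.

\section{\textbf{A heuristic for the factor $\pi/4$ in Theorem \ref{thm:main}: rounded ends}}

Suppose $\Omega$ is a piece of the strip $|y|<\eps$, closed off by two convex caps. Let $\phi(y)$ be the normalized Robin ground state of $(-\eps,\eps)$, let $\mu$ be its eigenvalue, and put $p=-\phi'/\phi$. For $u=R(x)\phi(y)$, integration by parts gives
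\begin{equation}\label{eq:heur}
\int_\Omega(|\nabla u|^2-\mu u^2)+\alpha\int_{\partial\Omega}u^2\,ds=\int_\Omega R'^2\phi^2+\int_{\partial\Omega}(\alpha-p\nu_y)u^2\,ds.
\end{equation}
The last integrand vanishes on the straight sides. On the caps $(\alpha-p\nu_y)\,ds\ge\sqrt{\alpha^2-p^2}\,|dy|$. If $\alpha$ is fixed and $\eps\to0$, then $p\approx\alpha y/\eps$ and $\phi^2\approx1/2\eps$. Each cap therefore acts like a Robin condition with parameter at least
\[
\frac\alpha2\int_{-1}^1\sqrt{1-t^2}\,dt=\frac{\pi\alpha}4,
\]
with equality for a semicircle.

This only predicts a limit for fixed $\alpha$. Inequality \eqref{eq:main} depends on the sign of the error, uniformly in $\alpha$, and there is little room. For a thin rectangle with $\alpha$ near $0$ or $\infty$, the two sides of \eqref{eq:main} can differ by as little as $O(\eps^2)$, while the eigenvalues can be of size $\eps^{-2}$. Moreover, when $\alpha$ is comparable to $1/\eps$, the eigenfunctions are not close to products in the caps.

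\section{\textbf{Literature}}

Laugesen \cite{L} proved Conjecture \ref{conj:ACH} for rectangular boxes. Andrews, Clutterbuck, and Hauer \cite[Theorem 2.1]{ACH} showed that the gap is at least $\pi^2/D^2$ whenever the ground state is log-concave. Log-concavity holds on smooth uniformly convex domains once $\alpha$ exceeds a threshold that depends on the domain, by Crasta and Fragal\`a \cite{CF} and by Ye and Zhang \cite{YZ}. The thresholds in Theorem \ref{thm:main} do not depend on the shape of the domain, and no smoothness is assumed.

Amato, Bucur, and Fragal\`a \cite[Theorems 1 and 2]{ABF} proved quantitative forms of the two endpoint inequalities. We use only the consequence that every bounded convex planar domain satisfies
\begin{equation}\label{eq:ABF}
\gamma(\Omega;0)>\pi^2/D^2\qquad\text{and}\qquad\gamma(\Omega;\infty)>3\pi^2/D^2 .
\end{equation}

In one dimension, Lavine \cite{Lav} showed that constant potentials minimize the Neumann and Dirichlet gaps among convex potentials. This was extended to Robin conditions in \cite{ACH2}. Ashbaugh and Kielty \cite[Theorem 1.4]{AK} proved the version we use: if $V$ is bounded and convex on an interval $J$, then the gap of $-d^2/dx^2+V$ with Robin parameters $\beta_0,\beta_1\in[0,\infty]$ is at least $\gamma(J;\min\{\beta_0,\beta_1\})$.

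The reduction of a thin domain to an interval is a standard technique; see \cite{GJ,FS} for Dirichlet conditions. Lower bounds on the energy by means of an auxiliary vector field, as in Section 5, go back to Hersch \cite{H}. The rounding of corners in Section 2 is the one familiar from planar Cheeger sets \cite{KL}.

\section{\textbf{Spectral gaps on an interval}}

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

Put $\Gamma(\beta)=\gamma(I_1;\beta)$. The eigenvalues of $I_1$ are smooth functions of $\theta=\arccot\beta\in[0,\pi/2]$. For $0<\beta<\infty$ the normalized eigenfunctions satisfy $e_j(0)^2=2\lambda_j/(\lambda_j+\beta^2+2\beta)$, and
\[
\partial_\theta\lambda_j=-2(1+\beta^2)e_j(0)^2,\qquad \partial_L\lambda_j(I_L;\beta)\big|_{L=1}=-(\lambda_j+\beta^2)e_j(0)^2 .
\]
Both derivatives of the gap are therefore negative, and they stay negative in the limits $\beta\to0$ and $\beta\to\infty$. Hence $\gamma(I_L;\beta)$ is strictly decreasing in $L$, and for $\tb\ge\beta$ and $1\le L\le2$,
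\begin{equation}\label{eq:mono}
\Gamma(\tb)-\gamma(I_L;\beta)\ge c(\arccot\beta-\arccot\tb)+c(L-1).
\end{equation}

Consider an operator $-m^{-1}(mR')'+VR$ with separated boundary conditions and with eigenfunctions $R_j$ normalized in $L^2(m\,dx)$. The Wronskian identity shows that $R_2/R_1$ is strictly monotone. So the function
\[
\sigma=m(R_2^2-R_1^2)
\]
has integral zero and sign pattern $(+,-,+)$, where one of the outer pieces may be empty. The derivative of the gap with respect to the potential, in a direction $W$, is $\int W\sigma$.

The first lemma adds the equality case to the theorem of Ashbaugh and Kielty. The argument is that of Lavine \cite{Lav}; see also \cite{ACH2}.

\begin{lemma}\label{lem:convex}
Let $V$ be convex and finite on a bounded open interval $J$, and let $\beta_0,\beta_1\in[0,\infty]$, with the value $\infty$ at any endpoint where $V$ is not integrable. The gap of $-d^2/dx^2+V$ with these Robin parameters is at least $\gamma(J;\min\{\beta_0,\beta_1\})$. Equality holds only if $V$ is constant and $\beta_0=\beta_1$.

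The Dirichlet gap of the potential $Ax$ on $I_1$ is $3\pi^2+c_*A^2+O(A^4)$, with $c_*>0$.
\end{lemma}

\begin{proof}
The inequality follows from \cite{AK} by approximating $V$ monotonically from below by bounded convex functions.

Suppose equality holds. Take $J=(-\frac12,\frac12)$ and put $\beta=\min\{\beta_0,\beta_1\}$. Then the gap is minimal among all convex potentials and all parameters at least $\beta$. Adding a linear function to $V$ gives $\int x\sigma=0$, so $\sigma$ changes sign twice. Let $\ell$ be the affine function that agrees with $V$ at those two points. Unless $V=\ell$, we have $\int(V-\ell)\sigma>0$, and moving $V$ towards $\ell$ lowers the gap. So we may assume $V=Ax$ with $A\ge0$. Since $|R_2/R_1|>1$ at both endpoints, lowering either Robin parameter lowers the gap. Hence $\beta_0=\beta_1=\beta$.

For a polynomial $g$ of degree at most two, each eigenpair $(\lambda,R)$ satisfies
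\[
\Big[g\big(R'^2+(\lambda-V)R^2\big)-g'RR'+\tfrac12g''R^2\Big]'=\big(2g'(\lambda-V)-gV'\big)R^2 .
\]
Let the subscripts $\pm$ denote values at $\pm\frac12$. The choice $g=x^2-\frac14$ gives
\begin{equation}\label{eq:virial}
(1+\beta)(R_+^2-R_-^2)=\int\big(4\lambda x-5Ax^2+\tfrac14A\big)R^2,
\end{equation}
where the left side is read as $0$ if $\beta=\infty$.

Suppose $A>0$. Then $R_1(-x)\ge R_1(x)$ for $x>0$, since otherwise exchanging these two values would lower the Rayleigh quotient. So $\int xR_2^2=\int xR_1^2\le0$. Also $\int x^2\sigma>0$ by the sign pattern. Subtracting the two cases of \eqref{eq:virial} gives a contradiction if $\beta=\infty$, and gives $\sigma_+<\sigma_-$ otherwise. But for finite $\beta$ the choice $g=1$ gives
\[
(\beta^2+\lambda_2)(\sigma_+-\sigma_-)=\tfrac12A(\sigma_++\sigma_-)+(\lambda_2-\lambda_1)(R_{1,-}^2-R_{1,+}^2)>0 .
\]
Hence $A=0$.

For the last statement, the eigenvalues are even in $A$ and $\lambda_j'(A)=\int xR_j^2$. Dividing \eqref{eq:virial} by $A$ and letting $A\to0$ gives $\lambda_j''(0)=(j^2\pi^2-15)/(24j^4\pi^4)$. Thus $\lambda_1''(0)<0<\lambda_2''(0)$.
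\end{proof}

When $\alpha$ is very small, the varying thickness of a thin domain produces a weight as well as a potential.

\begin{lemma}\label{lem:weight}
Let $m>0$ be concave on $(0,1)$. Let $V$ be convex, with $0\le V\le C/m$, and suppose $V$ vanishes at a point $x_0\in[0,1]$ where $m$ is maximal. Let $\gamma$ be the gap of the form $\int m(R'^2+VR^2)$ on $L^2(m\,dx)$, with natural boundary conditions.

(i) If $m$ is not constant then $\gamma>\pi^2$.

(ii) If $m=1+a(x-\frac12)$ and $V'=-A$, where $a$ and $A$ are small constants with $aA\ge0$, then $\gamma\ge\pi^2+c(a^2+A^2)$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} We reduce to monotone $V$. Write $V=V_-+V_+$, with $V_-$ supported to the left of $x_0$ and $V_+$ to the right, and suppose neither vanishes identically. Minimize the gap of $sV_-+tV_+$ over $(s,t)\in[0,1]^2$. If $s,t>0$ at the minimum, then $\int V_\pm\sigma\le0$. However, $\int_0^x\sigma$ is positive to the left of some $x_1\in[0,1]$ and negative to the right of it. Integration by parts gives $\int V_+\sigma>0$ if $x_1\le x_0$, and $\int V_-\sigma>0$ if $x_1\ge x_0$. So $s=0$ or $t=0$. After a reflection we may assume that $V'\ge0$ and that $m'\le0$ wherever $V'>0$.

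\bigskip

\noindent\textbf{Step 2:} Suppose first that $m$ and $V$ are Lipschitz and $m$ is positive on $[0,1]$. Put
\[
k=\frac{m'}m,\quad q=-\frac{R_1'}{R_1},\quad b=q-\frac k2,\quad \rho=mR_1^2,\quad f=\frac{R_2}{R_1},\quad Y=\sqrt\rho\,f' .
\]
The last substitution is that of Payne and Weinberger. We have $\rho'=-2b\rho$, $f''=2bf'-\gamma f$, and $\int Y^2=\gamma$, while $q$ and $Y$ vanish at both endpoints. Since $(mR_1')'=m(V-\lambda_1)R_1$ and $V$ is nondecreasing, $q\ge0$. Hence $bV'\ge0$.

From $(Y^2)'=2bY^2-2\gamma\rho ff'$ we get, for every $g$ of bounded variation,
\begin{equation}\label{eq:star}
2\gamma\int g\rho ff'=\int(g'+2bg)Y^2 .
\end{equation}
Squaring $Y'=bY-\gamma\sqrt\rho f$ and taking $g=b$ gives $\gamma^2=\int Y'^2+\int(b'+b^2)Y^2$.

Next, multiply the equation $(\rho q)'=\rho(\lambda_1-V-q^2)$ by $f'^2-\gamma f^2=(\rho ff')'/\rho$ and integrate by parts. The left side becomes $4\gamma\int q\rho ff'-4\int bqY^2$, which equals $2\int q'Y^2$ by \eqref{eq:star}. Thus
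\[
2\int q'Y^2=\int V'\rho ff'-\int q^2Y^2+\gamma\int\rho q^2f^2 .
\]
Combining these identities and using \eqref{eq:star} with $g=V'$, we obtain
\[
\gamma^2=\int Y'^2+\int\Big(b^2-\frac{k'}2-\frac{q^2}2\Big)Y^2+\frac\gamma2\int\rho q^2f^2+\frac1{4\gamma}\int(V''+2bV')Y^2 .
\]
The last term is nonnegative. Concavity of $m$ gives $-k'\ge k^2$, so the second bracket is at least $\frac14k^2+\frac12(k-q)^2$. Since $\int Y'^2\ge\pi^2\gamma$, we conclude that
\begin{equation}\label{eq:weight}
\gamma^2\ge\pi^2\gamma+\frac14\int k^2Y^2+\frac\gamma2\int\rho q^2f^2 .
\end{equation}

In general, apply \eqref{eq:weight} on $[t,1-t]$ and let $t\to0$. Since $m\ge c\min\{x,1-x\}$, functions of bounded energy satisfy $R^2\le C|\log(x(1-x))|$. Hence the eigenpairs converge, locally in $C^1$, and \eqref{eq:weight} persists by Fatou's lemma. Part (i) follows because $Y\ne0$ in $(0,1)$. Part (ii) follows because there $|k|\asymp|a|$ and $|q|=\frac12|A|x(1-x)+o(A)$.
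\end{proof}

\section{\textbf{An energy inequality at the ends of a strip}}

For $h>0$ and $0\le E<(\pi/2h)^2$, put $B_h(E)=\sqrt E\tan(h\sqrt E)$. For $E>0$, the relation $B_h(E)=P$ is equivalent to $h=\int_0^P(E+t^2)^{-1}dt$. The first Robin eigenvalue $\mu(h)$ of $(-h,h)$ solves $B_h(\mu)=\alpha$. It follows that $\mu(h)$ is convex, $h\mu(h)$ decreases, $h^2\mu(h)$ increases, and
\[
\mu(h)\asymp\min\{\alpha/h,\,1/h^2\}.
\]
For a strip of half-width $\eps$ we write $\mu=\mu(\eps)$ and define $\phi$ and $p$ as in Section 2. The function $p$ is odd and is convex on $[0,\eps]$. It satisfies $p'=\mu+p^2$ and $p(\eps)=\alpha$, and for any function $u$,
\begin{equation}\label{eq:gs}
u_y^2-\mu u^2=(u_y+pu)^2-(pu^2)_y .
\end{equation}

The next lemma assigns an effective Robin parameter $Z(h)$ to a cap that has opened to height $h$. The full-height value is strictly larger than $\pi\alpha/4$.

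\begin{lemma}\label{lem:Z}
For all $\alpha,\eps\in(0,\infty)$ there is a decreasing $C^1$ function $Z$ on $[0,\eps]$ such that $Z(0)=\alpha$, the value $\tb=Z(\eps)$ satisfies
\begin{equation}\label{eq:tb}
\tb-\frac{\pi\alpha}4\asymp\alpha\min\{\alpha\eps,1\}
\end{equation}
with absolute constants, and the following holds. For $0<h\le\eps$, $s\ge0$, and $0\le\zeta\le1$, the number
\[
E(h,s,\zeta)=\big(\mu+\zeta^2Z(h)(Z(h)-\tb)+\zeta sZ'(h)\big)_+
\]
is less than $(\pi/2h)^2$, and
\begin{equation}\label{eq:Z}
B_h\big(E(h,s,\zeta)\big)+\zeta sZ(h)\le\alpha\sqrt{1+s^2}.
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $\alpha=1$.

\bigskip

\noindent\textbf{Step 1:} For $0\le P\le1$ put $Q=\sqrt{1-P^2}$ and
\[
S=\int_0^1\sqrt{1-P^2t^2}\,dt=\frac Q2+\frac12\int_0^\infty\frac{dt}{\cosh t+Q},\qquad q_0=-\frac{dS}{dP}=\frac{S-Q}P .
\]
The first integral shows that $q_0\ge P/3$ and $1-S^2\ge P^2/3$. Write $k=\pi/4$. We claim that
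\begin{equation}\label{eq:num}
\sqrt{1-S^2}-(2S-k)q_0\ge c_0P
\end{equation}
for an absolute constant $c_0>0$.

The second integral shows that $S$ is convex in $Q$, so $S\le k+(1-k)Q$. Therefore
\[
\frac{(2S-k)q_0}P\le k^2\,\frac{1+0.55Q}{1+Q},\qquad \frac{1-S^2}{P^2}\ge(1-k^2)\frac{1+0.12Q}{1+Q}.
\]
For $Q\ge1/5$ the first bound is at most $0.571<1/\sqrt3$, which gives \eqref{eq:num}. For $Q\le1/5$, \eqref{eq:num} follows from $1-k^2>1.006\,k^4$ and
\[
(1+0.55Q)^2<1.006(1+Q)(1+0.12Q).
\]
This last inequality holds at $Q=0$ and $Q=1/5$, and the left side minus the right side is convex.

\bigskip

\noindent\textbf{Step 2:} Let $\nu=c_1/(1+\mu)$, where $c_1$ is a small absolute constant, and let $\tb=k+\nu$. Then \eqref{eq:tb} holds. Define functions of $P$ by
\[
Z=S+\nu P^4,\qquad E=\mu+Z(Z-\tb),\qquad h=\int_0^P\frac{dt}{E(P)+t^2},\qquad q=\frac{Z-Q}P .
\]
Let a dot denote $d/dP$. Then $-\dot Z=q_0-4\nu P^3$ and $q=q_0+\nu P^3$. So $Z$ decreases from $1$ to $\tb$, and $E$ decreases to $\mu$. Hence $h$ increases from $0$ to $\eps$ with $\dot h>0$. This defines $Z$ as a function of $h$, and $B_h(E)=P$.

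Fix $P>0$ and put $\omega=-dZ/dh$ and $b=B_h'(E)$. The function $B_h$ is convex and increasing with $B_h(0)=0$, so $b\ge P/E\ge P/(1+\mu)$. If $c_1$ is small enough, \eqref{eq:num} gives
\[
\frac q{|\dot Z|}-1\le30\nu P^2\le\tfrac12c_0bP\le b\Big(\sqrt{1-Z^2}-(2Z-\tb)q\Big).
\]
Differentiating $B_h(E)=P$ gives $(E+P^2)/\omega=1/|\dot Z|+b(2Z-\tb)$. Therefore
\begin{equation}\label{eq:alt}
\frac{qE}\omega+\frac{qP^2}\omega\le1+b\sqrt{1-Z^2}.
\end{equation}

\bigskip

\noindent\textbf{Step 3:} We prove \eqref{eq:Z} for $\zeta=1$. By the Cauchy--Schwarz inequality,
\[
\sqrt{1+s^2}-Zs\ge\max\big\{P(1-qs),\sqrt{1-Z^2}\big\}.
\]
It suffices to bound $B_h(E-\omega s)$ by the right side when $\omega s<E$. By \eqref{eq:alt}, one of the following two cases occurs.

\medskip

\noindent\textbf{Case 1: $\omega\ge qE$.} Convexity gives $B_h(E-\omega s)\le P(1-\omega s/E)\le P(1-qs)$.

\medskip

\noindent\textbf{Case 2: $b\omega\sqrt{1-Z^2}\ge qP^2$.} The function
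\[
\frac1{B_h(t)}=\frac1{ht}-\frac2h\sum_{n\ge1}\frac1{(n\pi/h)^2-t}
\]
is convex on $(0,(\pi/2h)^2)$, because there $(n\pi/h)^2-t\ge(4n^2-1)t$, and $2\sum(4n^2-1)^{-3}<1$. With $v=b\omega/P$, its tangent line at $E$ gives $B_h(E-\omega s)\le P/(1+vs)$. If this exceeds $\sqrt{1-Z^2}$, then $v/(1+vs)\ge v\sqrt{1-Z^2}/P\ge q$, and so $P/(1+vs)\le P(1-qs)$.

\medskip

For general $\zeta$ we have $E(h,s,\zeta)\le(1-\zeta)\mu+\zeta E(h,s,1)$. Since $B_h(\mu)\le1$, inequality \eqref{eq:Z} follows from the convexity of $B_h$.
\end{proof}

We now turn Lemma \ref{lem:Z} into an energy inequality. Consider a Lipschitz domain
\[
K=\{0<x<X,\ -h_-(x)<y<h_+(x)\},
\]
where $h_\pm\le\eps$ are nondecreasing and absolutely continuous. Let $0<m\le1$ be Lipschitz on $[0,X]$ and let $\Lambda(x)\ge0$ be bounded. Put $ds_m=(dx^2+m^2dy^2)^{1/2}$. For $u\in H^1(K)$ define
\[
\J(t)=\int_{K\cap\{x<t\}}\big(mu_x^2+u_y^2-(\mu+m\Lambda)u^2\big)+\alpha\int_{\partial K\cap\{x<t\}}u^2\,ds_m .
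\]

\begin{lemma}\label{lem:end}
Suppose $e>0$ solves $(me')'+m\Lambda e=0$ on $[0,X]$, and that $z_0=e'/e$ satisfies $z_0\le z_0(0)=\tb$. Then there is a function $z(x,y)$ with $z_0\le z\le z_0+\alpha$ such that, for all $u\in H^1(K)$ and $0<t\le X$,
\[
\J(t)\ge m(t)z_0(t)\int_{\{x=t\}}u^2\,dy+\int_{K\cap\{x<t\}}m(u_x-zu)^2 .
\]
\end{lemma}

\begin{proof}
We treat the part of $K$ where $y>0$. The other part is symmetric. Put
\[
h=h_+,\qquad s=mh',\qquad \zeta=(z_0)_+/\tb,\qquad z=z_0+\zeta(Z(h)-\tb).
\]
Then $z_0\le z\le z_0+\alpha$ and $z\le\zeta Z\le\alpha$. Where $z_0>0$ we have $z=Nz_0$ with $N=Z(h)/\tb\ge1$, and the Riccati equation for $z_0$ gives
\begin{align*}
(mz)'+mz^2+m\Lambda&=m\big(N'z_0+N(N-1)z_0^2-(N-1)\Lambda\big)\\
&\le\zeta sZ'+\zeta^2Z(Z-\tb).
\end{align*}
Where $z_0\le0$, the first and last expressions both vanish.

Let $E=E(h,s,\zeta)$, which is a function of $x$, and let $T=\sqrt E\tan(y\sqrt E)$. As in \eqref{eq:gs}, $u_y^2\ge Eu^2-(Tu^2)_y$. Hence
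\[
mu_x^2+u_y^2-(\mu+m\Lambda)u^2\ge m(u_x-zu)^2+(mzu^2)_x-(Tu^2)_y .
\]
Integrate the last two terms along horizontal and vertical lines, respectively. The line $y=0$ contributes nothing, since $T=0$ there. The graph $y=h_+$ contributes $-(B_h(E)+sz)u^2\,dx$, which is at least $-\alpha u^2ds_m$ by \eqref{eq:Z}. The rest of $\partial K\cap\{x<t,\ y>0\}$ lies on $x=0$ or on $y=-h_-$. It contributes at least $-mzu^2|dy|\ge-\alpha u^2ds_m$, because $T\ge0$. Finally, the line $x=t$ contributes $mzu^2dy\ge mz_0u^2dy$.
\end{proof}

\section{\textbf{Convergence of eigenvalues on collapsing domains}}

The minimal width of a convex domain is realized by a chord perpendicular to the two supporting lines. So, after a similarity, every convex planar domain has the \emph{normal form}
\[
\Omega=\{0<x<1,\ -g_-(x)<y<g_+(x)\},
\]
where $g_\pm$ are concave and attain the maximum value $\eps=w/2$ at a common point $x_0\in[0,\frac12]$. Then $1\le D\le(1+4\eps^2)^{1/2}$. Put $m=(g_++g_-)/2\eps$. Since $g_+'g_-'\ge0$, we have $|g_\pm'|\le2\eps|m'|$.

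We work with sequences, suppress the index, and pass to subsequences freely. Constants may depend on the sequence but not on the index.

\begin{lemma}\label{lem:limit}
Consider a sequence of domains in normal form and of parameters $\alpha\in(0,\infty)$. Suppose that
\[
\eps\to0,\qquad \pi\alpha/4\to\beta_*\in[0,\infty],\qquad \limsup\gamma(\Omega;\alpha)\le\Gamma(\beta_*).
\]
Let $(\lambda_j^*,e_j)$ be the normalized eigenpairs of $I_1$ with parameter $\beta_*$. Then $(1+\mu)(1-m)\to0$ locally uniformly in $(0,1)$, and $\liminf(\lambda_3-\mu)\ge\lambda_3^*$. With suitable signs, the normalized eigenfunctions $U_j$ of $\Omega$ satisfy
\[
\lambda_j-\mu\to\lambda_j^*\quad\text{and}\quad\|U_j-e_j\phi\|_{L^2(\Omega)}\to0,\qquad j=1,2 .
\]
\end{lemma}

\begin{proof}
\textbf{Step 1:} We choose a length scale. The function $V=\mu(\eps m)-\mu$ is convex, vanishes at $x_0$, and satisfies
\[
\mu(m^{-1}-1)\le V\le\mu(m^{-2}-1).
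\]
If $|\{V\le1\}|\ge\frac12$, put $r=1$. Otherwise choose $r<1$ with $|\{V\le r^{-2}\}|=r/2$. Since $V(x_0+t)\le Ct/\eps^2$ for $0\le t\le\frac14$, we have $r\ge c\eps^{2/3}$.

Dilate by $1/r$ and keep the same notation. Then still $\eps\to0$. Now $\frac12\le|\{V\le1\}|\le1$, and so $V\ge|x-x_0|-1$. Call an interval \emph{regular} if $m\ge c$ and $|m'|\le C$ on it. By concavity, $[x_0,x_0+\frac14]$ is regular, and so is the middle third of $\{V\le1\}$.

Let $\Phi(x,\cdot)>0$ be the Robin ground state of the vertical section, normalized by $\int\Phi^2dy=m$. On regular intervals its explicit formula gives
\[
2\eps\Phi^2=1+O(\min\{\alpha\eps,1\}),\qquad \|\Phi_x\|_{L^2(dy)}\le C\min\{\alpha\eps,1\}|m'| .
\]
Trial functions $R(x)\Phi$ supported over the middle third of $\{V\le1\}$ show that $\Lambda_j=\lambda_j-\mu\le C$ for $j\le3$.

Write $U=U_j=R\Phi+v$, with $v$ orthogonal to $\Phi$ on each section. The gap of each section is at least $\pi^2/(2\eps m)^2$, so
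\begin{equation}\label{eq:energy}
\int_\Omega\big(U_x^2+VU^2+cv_y^2+c\eps^{-2}v^2\big)\le\Lambda_j .
\end{equation}
Let $\rho=\int U^2dy$, and let the subscripts $\pm$ denote values on the upper and lower boundary. Then
\[
\rho'=2\int UU_x\,dy+g_+'U_+^2+g_-'U_-^2 .
\]
We have $\eps^2\int_\Omega U_y^2\le C$, so the trace inequality shows that $\sqrt\rho$ is bounded in $H^1$ on regular intervals. In particular $\rho(x_0)\le C$. The signs of $g_\pm'$ then give $\rho\le C$ everywhere.

\bigskip

\noindent\textbf{Step 2:} We pass to the limit, translating in $x$ if $x_0$ is unbounded. Set $V=\infty$ outside its domain. By convexity there is a nonempty open interval $J$ such that $V\to V_*$ and $m\to m_*>0$ locally uniformly in $J$, while $V\to\infty$ outside $\overline J$. Either $\mu\to\infty$, in which case $m_*=1$ and $m'\to0$ locally uniformly in $J$, or $\mu$ has a finite limit, in which case $\alpha\eps\to0$. In both cases $\|\Phi_x\|_{L^2(dy)}\to0$ and $\eps^2\mu m'^2\to0$ locally uniformly in $J$.

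By \eqref{eq:energy}, $\int v_\pm^2\,dx\le C\eps$ over compact subsets of $J$. Differentiating $mR=\int U\Phi\,dy$ therefore gives
\[
\int U_x\Phi\,dy=mR'+o(1)\quad\text{in }L^2_{\rm loc}(J).
\]
Hence $R$ converges weakly in $H^1_{\rm loc}(J)$ to a function $R_j$ with $\int m_*(R_j'^2+V_*R_j^2)<\infty$. Let $\Lambda_j^*=\lim\Lambda_j$. Testing the equation for $U$ with $\chi(x)\Phi$, where $\chi\in C_c^\infty(J)$, gives
\[
-(m_*R_j')'+m_*V_*R_j=\Lambda_j^*m_*R_j .
\]
No mass is lost, because $\rho\le C$ and $\int V\rho\le C$. So $R_1,R_2,R_3$ are orthonormal in $L^2(J,m_*dx)$, and $R_1\ge0$. Green's identity for $U_1$ and $U_j$ on $\Omega\cap\{x<t\}$ gives in the limit
\begin{equation}\label{eq:wr}
m_*(R_1R_j'-R_jR_1')(t)=(\Lambda_1^*-\Lambda_j^*)\int_{\inf J}^tm_*R_1R_j .
\end{equation}
Since $R_1$ and $R_2$ are independent, $\Lambda_2^*>\Lambda_1^*$. But the gap of the dilated domain is at most $Cr^2$. Hence $r\ge c$, and we may undo the dilation. From now on $J\subset(0,1)$.

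\bigskip

\noindent\textbf{Step 3:} We identify the boundary conditions.

\medskip

\noindent\textbf{Case 1: $\mu\to\mu_*<\infty$.} Then $\alpha\le C\eps$, $\beta_*=0$, $J=(0,1)$, and $V_*=\mu_*(1/m_*-1)$. Integrate the equation for $U$ over $\Omega\cap\{x<t\}$ and use the Cauchy--Schwarz inequality. This gives
\[
\eps^{-1/2}\Big|\int_{\{x=t\}}U_x\,dy\Big|\le C\sqrt{t+\eps}.
\]
So $|m_*R_j'|\le C\sqrt t$, and similarly at the right end. Thus the $R_j$ satisfy the natural boundary conditions. Since $\Lambda_2^*-\Lambda_1^*\le\pi^2$, Lemma \ref{lem:weight}(i) gives $m_*=1$ and $V_*=0$.

\medskip

\noindent\textbf{Case 2: $\mu\to\infty$.} Then $m_*=1$ and $R_j\in H^1(J)$. Suppose $\inf J>0$. This point has a regular neighborhood, on which $\rho$ is equicontinuous, and $\rho\to0$ to its left. So $R_1$ vanishes there.

Suppose instead that $\inf J=0$, and let $t\le\frac14$. Take $u=U_1$, weight $1$, and $\Lambda=0$ in the definition of $\J$. Then $\J$ is nondecreasing because $V\ge0$, and $\int_{\{x=t\}}U_1\partial_xU_1\,dy\ge\J(t)-Ct$. Apply Lemma \ref{lem:end} with $e=1+\tb x$ up to the point $\min\{t,x_0\}$. (If $x_0=0$, use $\J(0+)=\alpha\rho(0)$ instead.) If $x_0<t$, use also that $[x_0,t]$ is regular. Since $\tb\to\beta_*$, we get in the limit
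\[
R_1R_1'(t)\ge\frac{(R_1(t)-C\sqrt t)_+^2}{t+1/\beta_*}-Ct .
\]
If $R_1(0)>0$, then $V_*$ is integrable near $0$, so $R_1$ is $C^1$ up to $0$, and $R_1'(0)\ge\beta_*R_1(0)$.

The right end is treated in the same way. So at each end of $J$, the function $R_1$ satisfies a Robin condition with parameter in $[\beta_*,\infty]$. The functions $R_2$ and $R_3$ satisfy the same condition. This follows from \eqref{eq:wr} where $V_*$ is integrable, and from $\int V_*R_j^2<\infty$ where it is not. Since $\Lambda_2^*-\Lambda_1^*\le\Gamma(\beta_*)$, Lemma \ref{lem:convex} and the strict monotonicity of $\gamma(I_L;\beta)$ in $L$ and $\beta$ show that $J=(0,1)$, that both parameters equal $\beta_*$, and that $V_*$ is constant. The constant is $0$, because $V$ is convex and $V(x_0)=0$.

\medskip

In both cases the $R_j$ are orthonormal eigenfunctions of $I_1$ with parameter $\beta_*$, with $R_1\ge0$ and $\Lambda_2^*-\Lambda_1^*\le\Gamma(\beta_*)$. Also $\mu(1-m)\le V\to0$ and $\|\Phi-\phi\|_{L^2(dy)}\to0$ locally uniformly in $(0,1)$. The lemma follows.
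\end{proof}

\section{\textbf{Proof of Theorems \ref{thm:main} and \ref{thm:unif}}}

The main task is to find an absolute constant $\delta_1>0$ such that
\begin{equation}\label{eq:thin}
\text{inequality \eqref{eq:main} holds for all }\alpha\in(0,\infty)\text{ whenever }w\le\delta_1D .
\end{equation}
We first deduce both theorems from \eqref{eq:thin}, taking $D=1$ by scaling.

The convex domains with $D=1$ and $w\ge\delta_1$ form a compact family in the Hausdorff distance, up to translation. On this family the eigenvalues are jointly continuous in $\Omega$ and $\alpha\in[0,\infty]$. Indeed, along a convergent sequence, the radial maps from the limit domain are uniformly bi-Lipschitz, their derivatives tend to the identity almost everywhere, and their boundary Jacobians tend to $1$ almost everywhere. So the pulled-back forms converge in the sense of Mosco, and Rellich's theorem gives convergence of the eigenvalues.

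By \eqref{eq:ABF}, the continuous function $\gamma(\Omega;\alpha)-\Gamma(\pi\alpha/4)$ is positive on this family at $\alpha=0$ and at $\alpha=\infty$. It is therefore positive for all sufficiently small and all sufficiently large $\alpha$. Together with \eqref{eq:thin}, this proves \eqref{eq:main} in all three cases. The gap also has a positive minimum over this family and $\alpha\in[0,\infty]$. For the remaining domains it is at least $\pi^2$, by \eqref{eq:thin} and \eqref{eq:ABF}. This proves Theorem \ref{thm:unif}.

For sharpness, fix $\alpha$ and consider the stadium of diameter $1$ and half-width $\eps\to0$. Each semicircle contributes $\frac{\pi\alpha}4R^2+o(1)$ to \eqref{eq:heur}, with $R$ evaluated at the corresponding endpoint. So the min-max principle gives $\lambda_2\le\mu+\lambda_2(I_1;\pi\alpha/4)+o(1)$. Lemma \ref{lem:end}, applied to each half of the stadium with $m=1$ and $\Lambda=\lambda_1(I_1;\tb)$, gives $\lambda_1\ge\mu+\lambda_1(I_1;\pi\alpha/4)$. With \eqref{eq:thin}, the gap therefore tends to $\Gamma(\pi\alpha/4)$.

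\bigskip

It remains to prove \eqref{eq:thin}. If it fails, there is a sequence of domains in normal form with $\eps\to0$, $\beta=\pi\alpha/4\to\beta_*\in[0,\infty]$, and
\begin{equation}\label{eq:contra}
\gamma(\Omega;\alpha)\le\gamma(I_D;\beta).
\end{equation}
Lemma \ref{lem:limit} applies to this sequence. By symmetry and the sign pattern of $e_2^2-e_1^2$, we can fix $X\in(0,\frac18]$ with $e_2(X)^2>e_1(X)^2$. We choose the sign of $e_2$ so that $e_2(X)>0$.

\subsection{Reduction to a separable problem}
Replace $g_\pm$ on $[0,X/2]$ and on $[1-X/2,1]$ by their tangent lines at the inner endpoints, using one-sided derivatives from the middle. This gives concave functions $\tilde g_\pm\ge g_\pm$ with $\tilde g_+'\tilde g_-'\ge0$. Redefine $\eps$ and $m$, and define $\bar g$, by
\[
\tilde g_\pm=\eps m\pm\bar g,\qquad\max m=1 .
\]
Redefine $\mu$, $\phi$, $p$, and $\tb$ accordingly, and put
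\[
\delta=\|m'\|_\infty,\qquad\eta=(1+\mu)\delta .
\]
Lemma \ref{lem:limit} and concavity give $\eta\to0$. In particular $\mu$ has changed by $o(1)$, and the conclusions of that lemma still hold. Also $1-m\le\delta$ and $|\bar g'|\le\eps\delta$.

Pull back by the map $(x,y)\mapsto(x,\bar g+my)$. The domain becomes
\[
\widehat\Omega=\{0<x<1,\ -h_-<y<h_+\},\qquad h_\pm=\eps-(\tilde g_\pm-g_\pm)/m .
\]
Thus $h_\pm=\eps$ on $[X/2,1-X/2]$. On $[0,X/2]$, the function $\eps-h_\pm$ is a nonnegative convex function vanishing at $X/2$, divided by a positive affine function. So $h_\pm$ is nondecreasing there, and similarly it is nonincreasing at the right end.

The squared $L^2$-norm becomes $\int mu^2$. With $r=\bar g'+m'y$, which satisfies $|r|\le2\eps\delta$, the Robin form becomes
\[
\Q(u)=\int_{\widehat\Omega}\Big(m\big(u_x-\tfrac rmu_y\big)^2+\tfrac1mu_y^2\Big)+\alpha\int_{\partial\widehat\Omega}u^2\big(dx^2+(m\,dy+r\,dx)^2\big)^{1/2}.
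\]
We compare it with
\[
\widehat\Q(u)=\int_{\widehat\Omega}\Big(mu_x^2+u_y^2+\big(\tfrac1m-1\big)\big((u_y+pu)^2+(\mu-\kappa)u^2\big)\Big)+\alpha\int_{\partial\widehat\Omega}u^2\,ds_m,
\]
where
\[
\kappa=\frac{2\alpha\mu}{\alpha+\eps(\mu+\alpha^2)}.
\]
Convexity of $p$ gives $\eps(\mu+\alpha^2)\ge\alpha$, so $\kappa\le\mu$. Let $(\hat\lambda_j,\hat u_j)$ be the normalized eigenpairs of $\widehat\Q$ in $L^2(m\,dx\,dy)$. We claim that for $j=1,2$,
\begin{equation}\label{eq:compare}
\lambda_j-\hat\lambda_j=O(\eps\eta),\qquad\text{and}\qquad\lambda_j-\hat\lambda_j=o(\eps\eta)\ \text{ if }\beta_*\in\{0,\infty\}.
\end{equation}

To prove this, define $\E(u)=\int(u_y^2-\mu u^2)+\alpha\int_{\partial\widehat\Omega}u^2ds_m$. By \eqref{eq:gs},
\begin{equation}\label{eq:E}
\E(u)\ge\int(u_y+pu)^2+\int_{\partial\widehat\Omega}(\alpha-|p|)u^2|dx|+\alpha\int_{\partial\widehat\Omega}u^2(ds_m-|dx|),
\end{equation}
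and all three terms are nonnegative. Define also
\[
\N(u)=\widehat\Q(u)-(\mu-1)\int mu^2\ \ge\ \int m(u_x^2+u^2)+\E(u).
\]
We show that
\begin{equation}\label{eq:forms}
|\Q-\widehat\Q|\le C\eps\eta\big(\sqrt{\N\E}+\eps\N\big).
\end{equation}

First, $\|pu\|\le C\eps\mu\sqrt\N$ in $L^2(\widehat\Omega)$. If $\alpha\eps\le1$, this follows from $|p|\le\alpha\le C\eps\mu$. If $\alpha\eps>1$, it follows from $\|pu\|\le\|u_y\|+\sqrt\E$, $\|u_y\|^2\le\E+\mu\|u\|^2$, and $\mu\asymp\eps^{-2}$. Hence $\|u_y\|\le\sqrt\E+C\eps\mu\sqrt\N$, and the interior terms containing $r$ obey the bound \eqref{eq:forms}.

Second, the two length elements differ by at most $C(\eps\delta|dy|+\eps^2\delta^2|dx|)$. We have $m^2dy^2\le2\,ds_m(ds_m-|dx|)$ and $\alpha\int u^2ds_m\le C(1+\mu)\N$. So \eqref{eq:E} gives $\alpha\int u^2|dy|\le C\sqrt{(1+\mu)\N\E}$, and the boundary terms obey the bound \eqref{eq:forms}.

By \eqref{eq:gs}, the remaining part of $\Q-\widehat\Q$ is $\int(\frac1m-1)(\kappa u^2-(pu^2)_y)$. Let $\Psi=\frac\kappa{2\mu}(yp)'$. This function is odd, with $\Psi(\eps)=\alpha$ and $\Psi'-2p\Psi=\kappa$. Hence
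\[
\kappa u^2-(pu^2)_y=\big((\Psi-p)u^2\big)_y-2\Psi u(u_y+pu).
\]
On $(0,\eps)$ the ratio $\Psi/p$ is a multiple of the increasing function $1+2y\sqrt\mu/\sin(2y\sqrt\mu)$, so $|\Psi|\le|p|$. Also
\[
\Psi'=\frac\kappa\mu(1+yp)p'\le(1+\min\{\alpha\eps,1\})p'.
\]
Integrating from $y$ to $\eps$ gives $|p-\Psi|\le C\eps^2\mu(\alpha-|p|)$. By \eqref{eq:E}, the remaining part is therefore at most $C\delta(\eps^2\mu\E+\eps\mu\sqrt{\N\E})$ in absolute value. This proves \eqref{eq:forms}.

In particular $|\Q-\widehat\Q|\le C\eps\eta\N$, and the min-max principle gives the first part of \eqref{eq:compare}. Let $u_j$ be the pullback of $U_j$. The first three eigenvalues stay separated by Lemma \ref{lem:limit}, so with suitable signs $\N(u_j-\hat u_j)\to0$ for $j=1,2$. Thus both $u_j-e_j\phi$ and $\hat u_j-e_j\phi$ tend to zero in $L^2$.

If $\beta_*\in\{0,\infty\}$, then $\lambda_j^*=\int e_j'^2$, which is at most $\liminf\int m(\partial_x\hat u_j)^2$ by lower semicontinuity. On the other hand, $\int m(\partial_x\hat u_j)^2+\E(\hat u_j)\le\lambda_j^*+o(1)$. So $\E(\hat u_j)\to0$, and then $\E(u_j)\to0$. Use the span of the first two eigenfunctions of each form as a trial space for the other. Then \eqref{eq:forms} gives the second part of \eqref{eq:compare}.

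\subsection{Lower bound on $\hat\lambda_2-\hat\lambda_1$}
From now on write $u=\hat u_2$ and $\rho=\int u^2dy$, and put
\[
V=\frac\kappa m+\frac{\mu-\kappa}{m^2}-\mu,\qquad\Lambda=\hat\lambda_2-\mu-V .
\]
Then $V$ is convex, $V\to0$, and $\Lambda\to\lambda_2^*\ge\pi^2$, uniformly on $[0,1]$. We use $u$ to construct a trial function for $\hat\lambda_1$. The argument has four steps.

\bigskip

\noindent\textbf{Step 1:} We associate a problem on $(0,1)$ to $u$. Over $[X/2,1-X/2]$ the form $\widehat\Q$ equals
\[
\int\big(mu_x^2+m^{-1}(u_y+pu)^2+m(\mu+V)u^2\big),
\]
and the variables separate. Write $u=R(x)\phi+v$ there, with $v$ orthogonal to $\phi$ on each section. Then $(mR')'+m\Lambda R=0$, so $R\to e_2$ in $C^1$. The function $\omega=\int v^2dy$ satisfies $(m\omega')'\ge c\eps^{-2}\omega$ and $\int\omega\le C$. Hence $\omega$ and $\omega'$ are exponentially small on $[X,1-X]$, and in particular are $O(\eps^3)$.

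Let $e$ solve $(me')'+m\Lambda e=0$ on $[0,X]$, with $e'(0)=\tb e(0)$ and $e(X)=R(X)$. Then $e>0$ and $e\to e_2$ in $C^1$. The function $z_0=e'/e$ decreases, since $z_0'=-z_0^2-z_0m'/m-\Lambda<0$. So Lemma \ref{lem:end} applies to $K=\widehat\Omega\cap\{x<X\}$. The equation for $u$ gives $m\int_{\{x=t\}}uu_x\,dy\ge\J(t)$. Since the sections of $K$ increase, we get $\rho'\ge2z_0\rho$. Thus $\rho/e^2$ is nondecreasing, and
\begin{equation}\label{eq:rho}
\rho\le(1+O(\eps^3))e^2\quad\text{on }(0,X).
\end{equation}
Put $t_0=m(R'/R-z_0)(X)$. Then $t_0\to0$, and Lemma \ref{lem:end} at $t=X$ gives
\begin{equation}\label{eq:t0}
t_0R(X)^2\ge\int_Km(u_x-zu)^2-O(\eps^3).
\end{equation}

Make the same construction at the right end, obtaining a number $t_1$. Let $\psi_2$ be the function on $[0,1]$ formed by joining $R$ to the two end solutions. It is an eigenfunction, with eigenvalue $\hat\lambda_2-\mu$, of the form
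\begin{equation}\label{eq:1D}
\int_0^1m(\psi'^2+V\psi^2)+\tb\big(m\psi^2(0)+m\psi^2(1)\big)+t_0\psi(X)^2+t_1\psi(1-X)^2
\end{equation}
on $L^2(m\,dx)$. It has exactly one zero, so it is the second eigenfunction. Let $\psi_1$ be the normalized ground state of \eqref{eq:1D} and let $\gamma_1$ be the gap.

\bigskip

\noindent\textbf{Step 2:} Let $O=(0,X)\cup(1-X,1)$. We show that
\begin{equation}\label{eq:trial}
\hat\lambda_2-\hat\lambda_1\ge\gamma_1+c\M-O(\eps^3),\qquad\text{where }\M=\int_O\psi_1^2\big(1-\rho/\psi_2^2\big)_+\,dx .
\end{equation}
Put $F=\psi_1/\psi_2$ on $O$, and extend $F$ affinely across $[X,1-X]$. Define a trial function in $H^1(\widehat\Omega)$ by
\[
\psi=Fu\ \text{ over }O,\qquad \psi=\psi_1\phi+Fv\ \text{ over }[X,1-X].
\]
By the equation for $u$, the left end contributes
\[
\int_0^Xm\rho F'^2\,dx+(F^2mRR')(X)+O(\eps^3)
\]
to $\widehat\Q(\psi)-\hat\lambda_2\int m\psi^2$. In the corresponding expression for $\psi_1=F\psi_2$ and the form \eqref{eq:1D}, the interval $[0,X]$ contributes the same amount with $\psi_2^2$ in place of $\rho$. The right end is analogous. In the middle, the two expressions differ only by the contribution of $Fv$, which is $\int m\omega F'^2+\frac12[mF^2\omega']_X^{1-X}=O(\eps^3)$. Therefore
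\[
\widehat\Q(\psi)-(\hat\lambda_2-\gamma_1)\int m\psi^2=\int_Om(\rho-\psi_2^2)(F'^2+\gamma_1F^2)\,dx+O(\eps^3).
\]
On $O$ we have $m\psi_2^2(F'^2+\gamma_1F^2)=(m\psi_2^2FF')'$, and the integral of this function is bounded. Also $\int m\psi^2\asymp1$ and $\gamma_1\to\Gamma(\beta_*)$. So \eqref{eq:trial} follows from \eqref{eq:rho}.

\bigskip

\noindent\textbf{Step 3:} We show that
\begin{equation}\label{eq:gamma1}
\gamma_1\ge\Gamma(\tb)+c(|t_0|+|t_1|)-O(\eps^3)+
\begin{cases}
c\eta^2&\text{if }\beta_*\in\{0,\infty\},\\
o(\eps)&\text{if }0<\beta_*<\infty .
\end{cases}
\end{equation}
Using right derivatives at $\frac12$, write
\[
m=m(\tfrac12)\big(1+a(x-\tfrac12)-m_1\big),\qquad V=V(\tfrac12)-A(x-\tfrac12)+V_1,
\]
where $m_1$ and $V_1$ are convex and nonnegative. Here $aA\ge0$ and $|A|\asymp\mu|a|$. Let $\tau$ be the mass of the measure $-m''$, which is supported in $[X/2,1-X/2]$. Then
\[
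\delta\asymp|a|+\tau,\qquad\|m_1\|_\infty\le C\tau,\qquad\|V_1\|_\infty\le C\mu(\tau+\delta^2),\qquad V_1''\ge-\mu m'' .
\]

The gap of \eqref{eq:1D} is a smooth function of $\arccot\tb$, $t_0$, $t_1$, and of $m,V\in C[0,1]$, near their limiting values. This follows from the implicit function theorem applied to the first-order system for $(\psi,m\psi')$, and it includes the case $\beta_*=\infty$. We compute the derivatives at the limit point.

The derivatives in $t_0$ and $t_1$ equal $(e_2^2-e_1^2)(X)>0$. Note that $t_0,t_1\ge-O(\eps^3)$ by \eqref{eq:t0}.

Let $H''=e_2^2-e_1^2$ with $H(0)=H'(0)=0$. By symmetry and the sign pattern, $H(1)=H'(1)=0$ and $H>0$ in $(0,1)$. So the derivative in the direction $V_1$ is $\int HV_1''\ge c\mu\tau$.

The derivative in the direction $-m_1$ of the weight is $O(\tau)$. If $\beta_*>0$, then $\mu\to\infty$ and this is $o(\mu\tau)$. If $\beta_*=0$, it equals
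\[
-\int m_1(e_2'^2-\pi^2e_2^2)=\int\sin^2(\pi x)\,m_1''\ge c\tau .
\]

Let $\gamma_0(a,A)$ be the gap for the weight $1+a(x-\frac12)$, the potential $-A(x-\frac12)$, and the Robin parameter $\tb$. By continuity of the derivatives,
\[
\gamma_1\ge\gamma_0(a,A)+c(1+\mu)\tau+c(|t_0|+|t_1|)-o(\mu\delta^2)-O(\eps^3).
\]

If $0<\beta_*<\infty$, then $\mu\asymp1/\eps$, so $a$ and $\mu\delta^2$ are $o(\eps)$. Lemma \ref{lem:convex} gives $\gamma_0(a,A)\ge\gamma_0(0,A)-C|a|\ge\Gamma(\tb)-o(\eps)$, as required.

Suppose $\beta_*\in\{0,\infty\}$. By reflection, $\gamma_0(-a,-A)=\gamma_0(a,A)$. So, up to $o(a^2+A^2)$, the difference $\gamma_0(a,A)-\Gamma(\tb)$ equals its quadratic Taylor term computed with the parameter $\beta_*$. This term is at least $c(a^2+A^2)$. For $\beta_*=0$ that is Lemma \ref{lem:weight}(ii). For $\beta_*=\infty$ it follows from Lemma \ref{lem:convex}, since then $a=o(A)$. Finally, $\mu\delta^2\le\eta^2\le C(a^2+A^2+(1+\mu)\tau)$. This proves \eqref{eq:gamma1}.

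\bigskip

\noindent\textbf{Step 4:} We derive a contradiction. By \eqref{eq:mono} and \eqref{eq:tb},
\[
\Gamma(\tb)-\gamma(I_D;\beta)\ge c\,\mathcal G+c(D-1),\qquad\text{where }\mathcal G=\frac{\alpha\min\{\alpha\eps,1\}}{1+\alpha^2}.
\]
Combine this with \eqref{eq:contra}, \eqref{eq:compare}, \eqref{eq:trial}, and \eqref{eq:gamma1}. If $0<\beta_*<\infty$, we get $c\eps\le o(\eps)$, which is absurd. If $\beta_*\in\{0,\infty\}$, we get
\[
\mathcal G+(D-1)+|t_0|+|t_1|+\M+\eta^2\le o(\eps\eta)+O(\eps^3),
\]
and hence
\begin{equation}\label{eq:small}
\mathcal G+(D-1)+|t_0|+|t_1|+\M=o(\eps^2).
\end{equation}

The bound on $D-1$ forces a corner of the rectangle to be missing. Indeed, let $(G_0(y),1-G_1(y))$ be the horizontal section of $\widehat\Omega$ at height $y$. For $\eps/2\le y\le3\eps/4$, the points of $\overline\Omega$ that correspond to $(G_0(y),y)$ and $(1-G_1(-y),-y)$ differ in height by at least $\eps/2$. So
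\[
D\ge1-G_0(y)-G_1(-y)+c\eps^2 .
\]
Also $\phi^2\ge c/\eps$ for $|y|\le3\eps/4$. Hence at one of the two ends, say the left one,
\begin{equation}\label{eq:corner}
\int_\Sigma\phi^2\,dy\ge c,\qquad\text{where }\Sigma=\{y:G_0(y)\ge c\eps^2\}.
\end{equation}

\medskip

\noindent\textbf{Case 1: $\beta_*=0$.} Here $e$ and $\psi_1$ are bounded below on $[0,X]$, and $|z-z_0|\le\alpha\to0$. So \eqref{eq:t0} shows that $(u/e)_x\to0$ in $L^2(K)$. At $x=X$ we have $u/e=\phi+o(1)$ in $L^2(dy)$. Integrating along horizontal lines gives, uniformly for $x<c\eps^2$,
\[
\frac{\rho(x)}{e(x)^2}\le\int_{(-\eps,\eps)\setminus\Sigma}\phi^2\,dy+o(1)\le1-c .
\]
Thus $\M\ge c\eps^2$, contradicting \eqref{eq:small}.

\medskip

\noindent\textbf{Case 2: $\beta_*=\infty$.} Here $\mathcal G\asymp\min\{\eps,1/\alpha\}$, so \eqref{eq:small} gives $1/\alpha=o(\eps^2)$. Put
\[
b(y)=\sqrt{\alpha^2-p^2}\ge\alpha\sqrt{1-y^2/\eps^2}.
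\]
By \eqref{eq:gs} and the inequality $\alpha\,ds_m-|p||dx|\ge bm|dy|$,
\[
\J(X)\ge\int_{-\eps}^\eps\Big(\int_{G_0(y)}^Xm(u_x^2-\Lambda u^2)\,dx+bmu^2\big|_{x=G_0(y)}\Big)dy\ge m(X)\int_{-\eps}^\eps z^y(X)u(X,y)^2\,dy .
\]
Here $z^y$ solves the same Riccati equation as $z_0$, with $z^y(G_0(y))=b(y)$. It exists up to $X$, and $z^y(X)$ is bounded, because $G_0\le X/2$, $X\le\frac18$, and $\Lambda\to4\pi^2$.

For any solution $z$ of this Riccati equation, the angle $\vartheta=\arccot z\in(0,\pi)$ satisfies
\[
\vartheta'=\cos^2\vartheta+\Lambda\sin^2\vartheta+(m'/m)\sin\vartheta\cos\vartheta\ge\tfrac12 .
\]
The flow of this equation preserves order and is uniformly bi-Lipschitz. At $x=G_0(y)$, the angle of $z_0$ is at least $G_0(y)/2$ and the angle of $z^y$ is at most $1/b(y)$. Hence
\[
z^y(X)-z_0(X)\ge cG_0(y)-C/b(y).
\]
Recall that $\J(X)\le(mRR')(X)+O(\eps^3)$ and that $v(X,\cdot)$ is exponentially small. Since $\phi^2\le1/\eps$, it follows from \eqref{eq:corner} that
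\[
t_0\ge c\int G_0\phi^2\,dy-C\int\frac{\phi^2}b\,dy-O(\eps^3)\ge c\eps^2-\frac C\alpha-O(\eps^3).
\]
This again contradicts \eqref{eq:small}.

\medskip

Thus \eqref{eq:thin} holds, and Theorems \ref{thm:main} and \ref{thm:unif} are proved. \qed

\section{\textbf{Questions}}

The first question is whether the restrictions in Theorem \ref{thm:main} can be removed. \emph{Does \eqref{eq:main} hold for every convex planar domain and every $\alpha>0$?} If it does not, then Theorem \ref{thm:main} shows that the ratio of the two sides attains its minimum at a nondegenerate domain and a finite positive parameter. A weaker question is whether one can take $c=\pi^2$ in Theorem \ref{thm:unif}.

The restriction to the plane in Theorem \ref{thm:unif} is necessary. Our proof uses that the first Robin eigenvalue of a section increases when the section shrinks, and this can fail for sections of dimension two or more. For $n\ge3$ let
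\[
K_t=\{y\in(-1,1)^{n-1}:|y_1|+|y_2|<2-t\},\qquad\Omega_\eps=\{(x,y):|x|<1,\ y\in\eps K_{|x|/2}\}.
\]
The domain $\Omega_\eps$ is convex. For fixed $\alpha\in(0,\infty)$, $\eps\lambda_1(\eps K_t;\alpha)$ tends to $\alpha|\partial K_t|/|K_t|$ uniformly in $t\in[0,\frac12]$, and this limit has negative derivative at $t=0$. Slicing, together with trial functions that depend only on $x$, shows that the mass of the normalized ground state $U$ near $x=0$ tends to zero. Choose an odd function $\chi(x)$ equal to $\pm1$ outside that neighborhood. Since $U$ is even in $x$,
\[
\gamma(\Omega_\eps;\alpha)\le\int\chi'^2U^2\Big/\int\chi^2U^2\to0 .
\]
This mechanism is absent when all sections are balls, which suggests a second question. \emph{Do Theorems \ref{thm:main} and \ref{thm:unif} have analogues for convex solids of revolution?}

\end{document}
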